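\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathbb B}}
\def\A{{\mathcal A}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\SS{{\mathcal S}}
\def\V{{\mathcal V}}
\def\Y{{\mathcal Y}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\parindent = 0cm

\title[Conjugacy of linearly repetitive Delone systems]{Conjugacy of linearly repetitive Delone systems is essentially hyperfinite.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37B52, 03E15}
\keywords{Delone sets, multidimensional subshifts, linearly repetitive, conjugacy, Borel reducibility, hyperfinite.}

\begin{abstract}
We show that, in every dimension $d$, conjugacy of non periodic linearly repetitive Delone systems is Borel bireducible with eventual equality of binary sequences. The same holds for $\ZZ^d$-subshifts, and linear repetitivity can be weakened to a bound of order $R^{1+1/(50d)}$.
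\end{abstract}

\maketitle

\section{Introduction}

A Delone system is a compact space of discrete point patterns of $\RR^d$, on which $\RR^d$ acts by translations. Among the non periodic ones, the most regular are the linearly repetitive systems of Lagarias and Pleasants \cite{LP}, where any ball of radius $LR$ displays all the patterns of radius $R$. The Penrose tilings, and more generally the primitive self-similar tilings \cite{So}, provide examples. The difficulty of classifying such a family up to conjugacy is measured by Borel reducibility. The easiest problems, called smooth, admit a real number as a complete invariant. Immediately above them comes the relation $E_0$ of eventual equality of binary sequences, and the problems that reduce to $E_0$ are called essentially hyperfinite.

Our main result, Theorem \ref{main}, determines the complexity of this problem: for every $d\geq 1$, conjugacy of non periodic linearly repetitive Delone systems of $\RR^d$ is Borel bireducible with $E_0$. Thus one can attach to each system, in a Borel way, a binary sequence whose tail is a complete invariant. The reduction to $E_0$ extends to the systems whose repetitivity function satisfies $M(R)=O(R^{1+1/(50d)})$, and to those with $\liminf M(M(R))/R<\infty$. These statements also hold for minimal free $\ZZ^d$-subshifts. With no assumption on $M$, we show that conjugacy of minimal non periodic Delone systems of finite type reduces to a Borel equivalence relation with countable classes.

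For arbitrary $\ZZ$-subshifts, conjugacy is a universal countable Borel equivalence relation \cite{Cl}. Gao, Jackson and Seward \cite{GJS} asked for its complexity on minimal free subshifts of a countable group, where it is known not to be smooth \cite{GJS,Th}. Hyperfiniteness has been obtained for some classes of Toeplitz $\ZZ$-subshifts \cite{GLPS,Ka} (see also \cite{ST}), and recently by Li and Peng \cite{LiP} for all minimal $\ZZ$-subshifts of finite topological rank. This last class contains the linearly recurrent ones. We know of no corresponding result when $d\geq 2$. There some restriction is to be expected: according to \cite{LiP}, Frisch has announced that conjugacy of minimal $\ZZ^2$-subshifts is not hyperfinite.

The proof in \cite{LiP} relies on bispecial words and on the finiteness of the set of asymptotic tails, two tools that belong to dimension one. Delone systems raise a second difficulty. Their conjugacy classes are uncountable, and their conjugacies need not be given by local rules \cite{Pe,RS}. We deal with both by putting a distance on each conjugacy class. We then prove that the class of a linearly repetitive system is a doubling metric space at large scales.

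Section \ref{background} gathers the material we need on Delone systems and Borel equivalence relations. The distance is defined in Section \ref{distance}, and the size of its balls is estimated in Section \ref{balls}. The classification is deduced in Section \ref{classification}.

\section{Definitions and background}\label{background}

We denote by $B_R$ the open ball of $\RR^d$ of radius $R$ centered at the origin. For $X,Y\subseteq\RR^d$ we write
$$X=_R Y \quad\mbox{ when }\quad X\cap B_R=Y\cap B_R .$$
This is an empty condition if $R\leq 0$. We often use that $X=_RY$ implies $X-u=_{R-|u|}Y-u$.

The closed subsets of $\RR^d$ form a compact metrizable space for the Chabauty--Fell topology. Here $X_k\to X$ means that every point of $X$ is a limit of points of the $X_k$, and that every limit of points taken in a subsequence of $(X_k)$ belongs to $X$. Compact families of closed sets are given the Hausdorff topology.

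\subsection{Delone systems}
For integers $m,j\geq 1$, let $\SS_{m,j}$ be the collection of non empty, compact, translation invariant families $\Omega$ of closed sets such that:
\begin{enumerate}
\item every $X\in\Omega$ meets every closed ball of radius $m$;
\item two distinct vectors of $B_{10m}\cap\bigcup_{X\in\Omega}(X-X)$ are at distance at least $1/j$.
\end{enumerate}
These conditions pass to limits, so $\SS_{m,j}$ is compact. A {\em Delone system} is an element of the standard Borel space $\SS=\bigcup_{m,j}\SS_{m,j}$. Its members are Delone sets of finite type, and the orbit closure of any Delone set of finite type belongs to $\SS$. A {\em conjugacy} is a homeomorphism between Delone systems that commutes with the translations.

The second part of the next lemma shows in particular that each Delone system carries its usual topology, in which two sets are close when they coincide on a large ball after a small translation.

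\begin{lemma}\label{exact}
Suppose $X_k\to X$ and $Y_k\to Y$.
\begin{itemize}
\item[$i)$] If $X_k=_RY_k$ for all $k$, then $X=_RY$.
\item[$ii)$] Suppose $X_k,Y_k\in\Omega_k\in\SS_{m,j}$ and $X=_RY$. If $R'<R$, there are vectors $t_k\to0$ such that $X_k=_{R'}Y_k-t_k$ for all large $k$.
\end{itemize}
\end{lemma}
\begin{proof}
Part $i)$ holds because $B_R$ is open. For $ii)$, choose $R''\in(R',R)$ such that no point of $X$ has norm $R''$, and let $P=X\cap B_{R''}$. By uniform discreteness, for large $k$ we can write
$$X_k\cap B_{R''}=\{p_k:p\in P\},\qquad Y_k\cap B_{R''}=\{\tilde p_k:p\in P\},$$
where $p_k$ and $\tilde p_k$ tend to $p$. If $P$ is empty, take $t_k=0$. If $p,q\in P$ and $|p-q|<10m$, condition (2) gives $p_k-q_k=\tilde p_k-\tilde q_k$ for large $k$.

Any two points of $P$ are joined in $P$ by steps shorter than $10m$. This is clear if $R''\leq5m$. Otherwise, move both points by at most $2m$ into the closed ball of radius $R''-2m$, and apply (1) along the segment between them. Hence, for large $k$, the vector $t_k=\tilde p_k-p_k$ does not depend on $p$, and it has the required property.
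\end{proof}

Let $\A\subseteq\SS$ be the set of systems that are minimal and {\em non periodic}, the latter meaning that $X-t\neq X$ for all $X\in\Omega$ and $t\neq0$. The set $\A$ is Borel, since minimality is a $G_\delta$ condition and having a period of norm in $[1/n,n]$ is a closed one.

The {\em repetitivity function} of $\Omega\in\A$ is defined as follows: $M_\Omega(R)$ is the least number $M$ such that for all $X,X'\in\Omega$ there is $p\in\RR^d$ with
$$|p|\leq M-R\quad\mbox{ and }\quad X-p=_RX'.$$
It is finite because minimal systems are repetitive (see \cite{LP}). By Lemma \ref{exact} $i)$, the least value exists and is a Borel function of $\Omega$. The function $M_\Omega(R)-R$ is non negative and non decreasing, so
\begin{equation}\label{mono}
M_\Omega(R)+t\leq M_\Omega(R+t)\quad\mbox{ for } t\geq0.
\end{equation}
The system is {\em linearly repetitive} if $M_\Omega(R)=O(R)$ as $R\to\infty$.

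Large patterns cannot be repeated at a short distance. This is a classical observation (see \cite{So}), which we need in the following form.

\begin{lemma}\label{repulsion}
Let $X\in\Omega\in\A$ and $|t|<R$. If $X=_{M_\Omega(R)}X-t$, then $t=0$.
\end{lemma}
\begin{proof}
Let $x\in X$, and choose $p$ with $|p|\leq M_\Omega(R)-R$ and $X-p=_RX-x$. Then $p\in X$, and both $p$ and $p-t$ lie in $B_{M_\Omega(R)}$. The hypothesis gives $p\pm t\in X$, so $x\pm t\in X$. As $x$ is arbitrary, $t$ is a period of $X$.
\end{proof}

Conjugacies are local up to a small translation. The next statement is the case $\varepsilon=1$ of \cite[Lemma 1]{CDP}.

\begin{lemma}\label{almostlocal}
Let $h:\Omega\to\Omega'$ be a conjugacy of minimal Delone systems. There are $s_0,R_0>0$ such that, for $R\geq R_0$ and $X,X'\in\Omega$, the relation $X=_{R+s_0}X'$ implies $h(X)=_Rh(X')-v$ for some $v\in B_1$.
\end{lemma}

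\subsection{Borel equivalence relations}
Let $E$ and $F$ be equivalence relations on standard Borel spaces. We write $E\leq_BF$ if there is a Borel map $f$ such that $xEy$ if and only if $f(x)Ff(y)$. They are {\em bireducible} if $E\leq_BF$ and $F\leq_BE$. The relation $E$ is {\em smooth} if it reduces to equality on $\RR$. It is {\em countable} if its classes are countable, and {\em hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. An {\em extended} metric may take the value $\infty$. We use the following results.

\begin{itemize}
\item[(B1)] A Borel set with countable sections has a Borel projection, and is a countable union of graphs of Borel partial maps \cite[18.10]{Ke}.
\item[(B2)] A locally finite Borel graph has a Borel maximal independent set \cite[Section 4]{KST}.
\item[(B3)] For a countable Borel equivalence relation $E$, the following are equivalent: $E$ is hyperfinite; $E\leq_BE_0$; $E$ reduces to eventual equality of sequences in a standard Borel space \cite[Theorems 5.1 and 7.1]{DJK}.
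\item[(B4)] If a Borel equivalence relation $E$ is not smooth, then $E_0\leq_BE$ \cite{HKL}.
\item[(B5)] Consider a Borel extended metric on a standard Borel space. If, for each point, the ball of radius $r$ around it has at most $\exp(O(r^{0.15}))$ elements, then the relation of being at finite distance is hyperfinite \cite[Theorem A]{GMRS}.
\end{itemize}
The last result is needed only for the bound $R^{1+1/(50d)}$.

\section{Distance between Delone systems.}\label{distance}

Let $\Omega,\Omega'\in\SS$ and $r\geq0$. We say that $J\subseteq\Omega\times\Omega'$ {\em has range} $r$ if, for all $(X,Y),(X',Y')\in J$ and all $s>0$,
\begin{align*}
X=_{s+r}X'\ &\Longrightarrow\ Y=_sY'-v\ \mbox{ for some } |v|\leq r,\\
Y=_{s+r}Y'\ &\Longrightarrow\ X=_sX'-v\ \mbox{ for some } |v|\leq r.
\end{align*}
The set $J$ is {\em invariant} if it is preserved by the simultaneous translations of both coordinates. We define $\rho(\Omega,\Omega')\in[0,\infty]$ as the infimum of the $r$ for which there is a closed invariant set of range $r$ that projects onto both $\Omega$ and $\Omega'$. We set
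$$\BB(\Omega,r)=\{\Omega'\in\SS:\rho(\Omega,\Omega')\leq r\}.$$

Ranges add up under composition of invariant sets. Indeed, suppose that $(X,Y),(X',Y')$ lie in a set of range $r$, and that $(Y,Z),(Y',Z')$ lie in an invariant set of range $r'$. If $X=_{s+r+r'}X'$, then $Y=_{s+r'}Y'-v$, and then $Z=_sZ'-v-v'$, with $|v+v'|\leq r+r'$. Hence $\rho$ is an extended pseudometric on $\SS$. It also behaves well under limits.

\begin{lemma}\label{closed}
The closure of an invariant set of range $r$ has range $r$. The infimum defining $\rho$ is attained when it is finite. For every $r$, the set $\{\rho\leq r\}$ is closed in each product $\SS_{m,j}\times\SS_{m',j'}$. In particular $\rho$ is Borel.
\end{lemma}
\begin{proof}
Suppose $\Omega_k\to\Omega$ in $\SS_{m,j}$ and $\Omega'_k\to\Omega'$ in $\SS_{m',j'}$. Let $J_k\subseteq\Omega_k\times\Omega'_k$ be invariant of range $r_k$, with $r_k\to r$. We show that the set $J$ of limits of sequences $(X_k,Y_k)\in J_k$ has range $r$.

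Let $(X,Y)$ and $(X',Y')$ be the limits of $(X_k,Y_k)$ and $(X'_k,Y'_k)$, and assume $X=_{s+r}X'$. Fix $0<s'<s$. By Lemma \ref{exact} $ii)$, for large $k$ we have $X_k=_{s'+r_k}X'_k-t_k$, where $t_k\to0$. Thus $Y_k=_{s'}Y'_k-t_k-v_k$ with $|v_k|\leq r_k$. Passing to a subsequence, Lemma \ref{exact} $i)$ gives $Y=_{s'}Y'-v$ with $|v|\leq r$. We let $s'$ tend to $s$ and pass to a subsequence once more. The other implication is symmetric.

A constant sequence $(J_k)$ gives the first assertion. For the others, take $J_k$ closed with full projections, and extract a subsequence converging in the Hausdorff topology. Its limit is closed and invariant, and projects onto $\Omega$ and $\Omega'$.
\end{proof}

Next we identify the systems at finite distance from an element of $\A$.

\begin{lemma}\label{conj}
Let $\Omega\in\A$ and $\Omega'\in\SS$. Then $\rho(\Omega,\Omega')<\infty$ if and only if $\Omega$ and $\Omega'$ are conjugate. If $\rho(\Omega,\Omega')\leq r$, then $\Omega'\in\A$, some conjugacy from $\Omega$ to $\Omega'$ has a graph of range $r$, and
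\begin{equation}\label{transfer}
M_{\Omega'}(s)\leq M_\Omega(s+r)\quad\mbox{ for all } s>0.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{almostlocal}, applied to a conjugacy and to its inverse, the graph of a conjugacy has finite range.

Conversely, let $J$ be closed, invariant, of range $r$ and with full projections. Letting $s\to\infty$ in the definition of the range, we get:
\begin{equation}\label{fibers}
\begin{array}{c}
\mbox{if two elements of $J$ share a coordinate, their other coordinates}\\
\mbox{differ by a translation of norm at most $r$.}
\end{array}
\end{equation}
If $(X,Y)\in J$ and $Y-t=Y$, then $(X-nt,Y)\in J$ for all $n$. Since $X$ is non periodic, (\ref{fibers}) gives $|nt|\leq r$ for all $n$, so $t=0$. Thus $\Omega'$ is non periodic.

Let $J_0$ be a minimal closed invariant subset of $J$. It projects onto $\Omega$, and so onto $\Omega'$ by (\ref{fibers}). Suppose $(X,Y)$ and $(X,Y-v)$ belong to $J_0$. Translating the second coordinate by $-v$ sends $J_0$ to a minimal set that meets $J_0$, hence to $J_0$. Therefore $(X,Y-nv)\in J_0$ for all $n$, and (\ref{fibers}) forces $v=0$. The same argument applies to the first coordinate. So $J_0$ is the graph of a conjugacy $h$, and $\Omega'\in\A$.

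Finally, given $X,X'\in\Omega$, choose $p$ with $|p|\leq M_\Omega(s+r)-s-r$ and $X'=_{s+r}X-p$. Then $h(X')=_sh(X)-p-v$ with $|v|\leq r$, which proves (\ref{transfer}).
\end{proof}

\section{Number of Delone systems at a given distance.}\label{balls}

The following estimate is the core of the paper. For a linearly repetitive system and large $R$, its bound depends only on $R/\delta$ and on the repetitivity constant.

Two techniques come from the study of factor maps by Cortez, Durand and Petite \cite[Section 4]{CDP}: the pigeonhole principle applied to relations on a finite set, and the gluing of local translations in Claim 3. Claim 1 controls the displacements caused by non local conjugacies. It can be seen as a uniform bound on the dimension of the shape deformations considered in \cite{CS,KS}.

\begin{prop}\label{covering}
There is a constant $C$, depending only on $d$, with the following property. Let $\Omega\in\A$, $M=M_\Omega$ and $0<\delta\leq R$. Then $\BB(\Omega,R)$ is a union of at most
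$$\exp\left(C\left(\frac{M(M(30R))}{\delta}\right)^{2d+1}\right)$$
sets of diameter at most $6\delta$.
\end{prop}
\begin{proof}
We set
$$T=M(20R),\qquad S=M(30R),\qquad H=M(S).$$
By (\ref{mono}), we have $T+10R\leq S\leq H$. We abbreviate $Z-a$ to $Z_a$.

Fix $X\in\Omega$. For each $\Omega'\in\BB(\Omega,R)$, choose by Lemma \ref{conj} a conjugacy $h:\Omega\to\Omega'$ of range $R$, and put $Y=h(X)$. Let $\Y$ be the collection of the sets $Y$ so obtained. The system $\Omega'$ is the orbit closure of $Y$, and $M_{\Omega'}(19R)\leq T$ by (\ref{transfer}). Lemma \ref{repulsion} then shows that, for every $Z\in\Y\cup\{X\}$,
\begin{equation}\label{sep}
Z_a=_TZ_b\ \mbox{ and }\ |a-b|<19R\quad\Longrightarrow\quad a=b.
\end{equation}

For each $x\in\RR^d$ choose $p(x)$, with $p(0)=0$, such that
$$|p(x)|\leq H-S\quad\mbox{ and }\quad X_x=_SX_{p(x)}.$$
For each $Y\in\Y$ we can then choose a map $F_Y:\RR^d\to\RR^d$, with $F_Y(0)=0$ and $|F_Y|\leq R$, such that
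\begin{equation}\label{position}
Y_x=_{S-R}Y_{q_Y(x)},\quad\mbox{ where } q_Y(x)=p(x)+F_Y(x).
\end{equation}
Notice that $|q_Y(x)|\leq H$. Divide the closed ball of radius $H$ into $k$ cells of diameter at most $R$, with $k=O((H/R)^d)$. Here and below, the implied constants depend only on $d$.

\medskip
{\it \underline{Claim 1}:} The maps $F_Y$, $Y\in\Y$, span a vector space $\V$ of dimension at most $dk^2$.

\medskip
{\it Proof of Claim 1:} For $x\in\RR^d$ and $|w|\leq R$, let $a=p(x)+w$ and $b=p(x+w)$. Call {\em type} of $(x,w)$ the pair formed by the cell of $a$ and the cell of $b$. It does not depend on $Y$. Fix $Y$ and write $F=F_Y$. Comparing with $X_{x+w}$ and with $Y_{x+w}$, we get
\begin{equation}\label{two}
X_a=_{S-R}X_b\quad\mbox{ and }\quad Y_{a+F(x)}=_{S-2R}Y_{b+F(x+w)}.
\end{equation}
Let $(x',w')$ have the same type, with associated points $a'$ and $b'$, and let $u=a'-a$. Translating the first relation by $u$, and comparing it with the one for $(x',w')$, we obtain $X_{b+u}=_{S-2R}X_{b'}$. Since $|b+u-b'|\leq2R$, (\ref{sep}) gives $b'=b+u$.

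Now translate the second relation of (\ref{two}) by $u+F(x')-F(x)$, a vector of norm at most $3R$. We obtain
$$Y_{b'+F(x+w)+F(x')-F(x)}=_{S-5R}Y_{a'+F(x')}=_{S-2R}Y_{b'+F(x'+w')}.$$
The first and last indices differ by at most $4R$, so they are equal by (\ref{sep}). This means
$$F(x+w)-F(x)=F(x'+w')-F(x').$$
Thus the increments of every element of $\V$ depend only on the type. A map vanishing at $0$ is determined by these increments, and there are at most $k^2$ types. The claim follows.

\medskip
Endow $\V$ with the supremum norm. By the usual volume argument, its closed ball of radius $R$ can be divided into at most $(5R/\delta)^{dk^2}$ pieces of diameter at most $\delta$.

Let $G$ be a $\delta$-dense subset of the closed ball of radius $H$, with $|G|=O((H/\delta)^d)$. For $Y\in\Y$ and each integer $0\leq i\leq S/\delta$, define a relation $\R^i_Y$ on $G$ by
$$
\begin{array}{c}
g\,\R_Y^i\,g'\\
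\Updownarrow\\
\mbox{there are } a,b \mbox{ with } |a-g|\leq\delta,\ |b-g'|\leq\delta \mbox{ and } Y_a=_{i\delta}Y_b.
\end{array}
$$
We put $Y$ and $Z$ in the same class if $F_Y$ and $F_Z$ lie in the same piece and $\R_Y^i=\R_Z^i$ for all $i$. The number of classes is at most
$$(5R/\delta)^{dk^2}\,2^{|G|^2(S/\delta+1)}\leq\exp\left(C(H/\delta)^{2d+1}\right).$$
It remains to prove that two sets $Y$ and $Z$ of the same class generate systems at distance at most $6\delta$. Consider, for $s>0$, the property
\begin{equation}\label{goal}
Y_x=_sY_y\quad\Longrightarrow\quad Z_x=_{s-6\delta}Z_{y+v}\ \mbox{ for some } |v|\leq6\delta.
\end{equation}

\medskip
{\it \underline{Claim 2}:} Property (\ref{goal}) holds for all $x,y$ when $s\leq S-R$.

\medskip
{\it Proof of Claim 2:} By (\ref{position}) we have $Y_{q_Y(x)}=_sY_{q_Y(y)}$. Take $g,g'\in G$ within $\delta$ of $q_Y(x)$ and $q_Y(y)$ respectively, and let $i=\lfloor s/\delta\rfloor$. Then $g\,\R^i_Y\,g'$, hence $g\,\R_Z^i\,g'$. As $|q_Y-q_Z|\leq\delta$, there are $a$ and $b$ with
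$$|a-q_Z(x)|\leq3\delta,\qquad |b-q_Z(y)|\leq3\delta,\qquad Z_a=_{s-\delta}Z_b.$$
Let $u=q_Z(x)-a$ and $v=b+u-q_Z(y)$, so that $|v|\leq6\delta$. Using (\ref{position}) for $Z$, we get
$$Z_x=_{S-R}Z_{q_Z(x)}=_{s-4\delta}Z_{q_Z(y)+v}=_{S-R-6\delta}Z_{y+v}.$$
These three radii are at least $s-6\delta$, which gives the claim.

\medskip
{\it \underline{Claim 3}:} Property (\ref{goal}) holds for all $x,y$ when $s>S-R$.

\medskip
{\it Proof of Claim 3:} Let $s_1=S-R$, and let $D$ be the closed ball of radius $s-s_1$. For $z\in D$ we have $Y_{x+z}=_{s_1}Y_{y+z}$. Claim 2 provides $v(z)$, of norm at most $6\delta$, with
$$Z_{x+z}=_{s_1-6\delta}Z_{y+z+v(z)}.$$
If $z,z'\in D$ and $|z-z'|\leq\delta$, it follows that
$$Z_{y+z'+v(z)}=_{s_1-7\delta}Z_{x+z'}=_{s_1-6\delta}Z_{y+z'+v(z')}.$$
Since $s_1-7\delta\geq T$ and $|v(z)-v(z')|\leq12R$, (\ref{sep}) gives $v(z)=v(z')$. So $v(z)$ is a constant $v$ on $D$. The sets $Z_x$ and $Z_{y+v}$ then coincide on $D+B_{s_1-6\delta}=B_{s-6\delta}$, as claimed.

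\medskip
The roles of $Y$ and $Z$ are symmetric, so the invariant set $\{(Y_x,Z_x):x\in\RR^d\}$ has range $6\delta$. By Lemma \ref{closed}, so has its closure, which projects onto the orbit closures of $Y$ and $Z$. This ends the proof.
\end{proof}

In particular, every ball centered in $\A$ is totally bounded. We use this to replace the uncountable conjugacy classes by discrete ones.

\begin{prop}\label{net}
There is a Borel set $\N\subseteq\A$ whose elements are pairwise at distance greater than $1$, and such that every element of $\A$ is within distance $2$ of $\N$. Every ball meets $\N$ in a finite set.
\end{prop}
\begin{proof}
In each compact space $\SS_{m,j}$ choose a countable family of compact sets containing a basis of neighborhoods of every point. List all these sets as $V_1,V_2,\ldots$ Fix a Borel map $\sigma$ that selects an element in each non empty compact subset of $\SS$ \cite[12.13]{Ke}. Let $T_k$ be the set of $\alpha\in V_k\cap\A$ such that
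$$V_k\cap\BB(\alpha,2)\subseteq\BB(\alpha,1)\quad\mbox{ and }\quad\alpha=\sigma(V_k\cap\BB(\alpha,1)).$$
The first condition fails exactly on the projection of $\{1<\rho\leq2\}\cap V_k^2$, a $\sigma$-compact set by Lemma \ref{closed}. By the same lemma, $\alpha\mapsto V_k\cap\BB(\alpha,1)$ is upper semicontinuous on $V_k$, hence Borel. So $T_k$ is Borel.

If $\alpha,\beta\in T_k$ and $\rho(\alpha,\beta)\leq1$, the first condition gives $V_k\cap\BB(\alpha,1)=V_k\cap\BB(\beta,1)$, and the second gives $\alpha=\beta$. By total boundedness, every ball meets $T_k$ in a finite set.

Let $\alpha\in\A\cap\SS_{m,j}$. By Proposition \ref{covering}, finitely many balls of radius $1/4$ cover $\BB(\alpha,3)$. Each of them meets $\SS_{m,j}$ in a closed set. So there is a set $V_k\subseteq\SS_{m,j}$ containing $\alpha$ and disjoint from those of these balls that do not contain $\alpha$. Then
$$W:=V_k\cap\BB(\alpha,3)\subseteq\BB(\alpha,1/2).$$
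The element $\beta=\sigma(W)$ lies in $\A$ by Lemma \ref{conj}, and
$$V_k\cap\BB(\beta,2)=V_k\cap\BB(\beta,1)=W.$$
Hence $\beta\in T_k$ and $\rho(\alpha,\beta)\leq1/2$.

Now let $\N_1=T_1$, and obtain $\N_{k+1}$ by adding to $\N_k$ the elements of $T_{k+1}$ at distance greater than $1$ from all elements of $\N_k$. These sets are Borel by (B1). Every element of every $T_k$ is within distance $1$ of $\N=\bigcup_k\N_k$, so this set has the first two properties. The last one follows from total boundedness.
\end{proof}

\section{Conjugacy relation of linearly repetitive Delone systems.}\label{classification}

We first show that a doubling property along a sequence of scales implies hyperfiniteness. The use of such scales goes back to \cite{JKL}, and the comparison of bundles of rays is close in spirit to \cite{MS}. Here the scales and the constant may vary from one class to another.

\begin{lemma}\label{cones}
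Let $\rho$ be a Borel extended metric with finite balls on a standard Borel space $N$. Suppose that for every $x\in N$ there is $K$ such that, for infinitely many $n$, the closed ball of radius $3\cdot4^n$ around $x$ is a union of $K$ sets of diameter at most $4^n$. Then the relation $E=\{\rho<\infty\}$ is hyperfinite.
\end{lemma}
\begin{proof}
By (B2), choose for each $n$ a Borel set $N_n$ that is maximal among the subsets of $N$ whose points are pairwise at distance greater than $4^n$. Every point is within $4^n$ of $N_n$. For $y\in N_k$, define $C_k(y,k)=\{y\}$ and, for $n\geq k$,
$$C_{n+1}(y,k)=\{z\in N_{n+1}:\rho(z,C_n(y,k))\leq2\cdot4^{n+1}\}.$$
These sets are finite and non empty, and each of them determines all the following ones. By induction, $C_n(y,k)$ lies within $3\cdot4^n$ of $y$. The hypothesis then shows that
$$g(y,k)=\liminf_{n\to\infty}|C_n(y,k)|$$
is finite. We call $(y,k)$ {\em optimal} if it minimizes $g$ among the pairs $(y',k')$ with $y'\in N_{k'}$ and $y'Ey$.

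Let $(y,k)$ and $(y',k')$ be optimal, with $yEy'$, and let $g$ be their common value. Take $n\geq k,k'$ with $\rho(y,y')\leq4^n$, and $z\in N_{n+1}$ with $\rho(y,z)\leq4^{n+1}$. The sets $C_n(y,k)$ and $C_n(y',k')$ lie within $4^{n+1}$ of $y$, hence within $2\cdot4^{n+1}$ of $z$. Consequently
$$C_m(z,n+1)\subseteq C_m(y,k)\cap C_m(y',k')\quad\mbox{ for all } m>n.$$
By optimality, $|C_m(z,n+1)|\geq g$ for all large $m$. On the other hand, $|C_m(y,k)|=g$ for infinitely many $m$. So $C_m(y,k)=C_m(z,n+1)$ for some $m$, and then for all larger $m$. The same is true of $(y',k')$. Thus $C_m(y,k)=C_m(y',k')$ for all large $m$.

Using (B1), choose in a Borel way, for each $x$, an optimal pair $(y,k)$ with $yEx$. Associate to $x$ the sequence $(C_n(y,k))_n$, where the terms with $n<k$ are empty. Two points are $E$-equivalent if and only if their sequences are eventually equal, and (B3) applies.
\end{proof}

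Subshifts fit in our setting through their suspensions. For $x\in\{1,\ldots,k\}^{\ZZ^d}$, let
$$D(x)=\ZZ^d\cup\left\{n+\frac{x(n)}{10k}\,e_1:n\in\ZZ^d\right\},$$
where $e_1$ is the first basis vector. For a minimal subshift $\Sigma$ on which $\ZZ^d$ acts freely, let
$$\Omega_\Sigma=\{D(x)-t:x\in\Sigma,\ t\in\RR^d\}.$$
By the repetitivity function of $\Sigma$ we mean that of $\Omega_\Sigma$. It agrees with the usual one, defined with cubes, up to multiplicative constants in the argument and in the value.

\begin{lemma}\label{suspension}
The map $\Sigma\mapsto\Omega_\Sigma$ is a Borel reduction of conjugacy of minimal free $\ZZ^d$-subshifts on $k$ symbols to conjugacy on $\A$.
\end{lemma}
\begin{proof}
The map is continuous. The points of $D(x)$ come in pairs of diameter at most $1/10$, and distinct pairs are at distance at least $9/10$. So $D(x)-t$ determines $t$ modulo $\ZZ^d$, and it determines $x$ once $t$ is given. Thus $\Omega_\Sigma$ is the suspension of $\Sigma$ and belongs to $\A$. It has a factor map $\tau$ onto $\RR^d/\ZZ^d$ whose fiber over $0$ is a copy of $\Sigma$.

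Conjugate subshifts have conjugate suspensions. Conversely, if $h:\Omega_\Sigma\to\Omega_{\Sigma'}$ is a conjugacy, the continuous map $\tau'\circ h-\tau$ is invariant, hence constant. After composing $h$ with a translation, this constant is $0$, and $h$ induces a conjugacy from $\Sigma$ to $\Sigma'$.
\end{proof}

For the lower bound we use Toeplitz sequences, as Thomas did in \cite{Th}, and check that they can be taken linearly repetitive.

\begin{lemma}\label{nonsmooth}
Conjugacy of linearly repetitive free $\ZZ^d$-subshifts on $2^d$ symbols is not smooth.
\end{lemma}
\begin{proof}
For $z\in\{0,1\}^\NN$, consider the sequence $w_z=1\,0\,z_0\,1\,0\,z_1\cdots$, indexed from $0$. Let $\nu$ be the $2$-adic valuation. Put $u_z(n)=w_z(\nu(n))$ for $n\in\ZZ\setminus\{0\}$, and $u_z(0)=1$. Let $\Sigma_z$ be the orbit closure of the configuration
$$(n_1,\ldots,n_d)\mapsto(u_z(n_1),\ldots,u_z(n_d)).$$

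A word of length $2^k$ of $u_z$ is determined by its position modulo $2^k$ and by the symbol at the unique multiple of $2^k$ that it covers. Any three consecutive terms of $w_z$ contain both symbols, so both symbols occur at any $8$ consecutive multiples of $2^k$. Hence every word of length $2^k$ occurs in every interval of length $10\cdot2^k$, and $\Sigma_z$ is minimal and linearly repetitive. Moreover, the words of length $2^k$ depend only on the first $k$ terms of $w_z$, so $z\mapsto\Sigma_z$ is continuous. This map is injective, because the frequency of $1$ in long words tends to $\sum_jw_z(j)2^{-j-1}$, and $w_z$ is not eventually constant.

Let $p\neq0$ and $a=\nu(p)$. Choose $j\in\{a+1,a+2,a+3\}$ with $w_z(j)\neq w_z(a)$. Then $u_z(n+p)\neq u_z(n)$ whenever $\nu(n)=j$, and every interval of length $2^{a+4}$ contains such an $n$. It follows that $\Sigma_z$ is free, and that a word of length $2^{k+3}$ determines its position modulo $2^k$.

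Suppose $w_z$ and $w_{z'}$ agree from the index $k$ on. Then $u_{z'}(n)$ is a function of $u_z(n)$ and of $n$ modulo $2^k$, and conversely. So $u_z$ and $u_{z'}$ are images of each other under sliding block codes, and $\Sigma_z$ is conjugate to $\Sigma_{z'}$.

If conjugacy were smooth, a complete invariant of $\Sigma_z$ would be a Borel $E_0$-invariant function of $z$, hence constant on a comeager set. This is impossible: there are only countably many block codes, so each conjugacy class contains countably many $\Sigma_z$.
\end{proof}

\begin{theo}\label{main}
Let $d\geq1$.
\begin{itemize}
\item[$i)$] Conjugacy on $\A$ is Borel, and is Borel reducible to a countable Borel equivalence relation.
\item[$ii)$] Conjugacy is Borel reducible to $E_0$ on the set of $\Omega\in\A$ that satisfy at least one of the conditions
$$\mbox{\rm (a)}\ \ \liminf_{R\to\infty}\frac{M_\Omega(M_\Omega(R))}{R}<\infty,\qquad\mbox{\rm (b)}\ \ M_\Omega(R)=O\left(R^{1+\frac1{50d}}\right).$$
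On any finite alphabet, conjugacy of the minimal free $\ZZ^d$-subshifts satisfying {\rm (a)} or {\rm (b)} is hyperfinite.
\item[$iii)$] Conjugacy of non periodic linearly repetitive Delone systems of $\RR^d$ is Borel bireducible with $E_0$. So is conjugacy of linearly repetitive free $\ZZ^d$-subshifts on $k\geq2^d$ symbols.
\end{itemize}
\end{theo}
\begin{proof}
By Lemmas \ref{closed} and \ref{conj}, conjugacy on $\A$ is the Borel relation $\{\rho<\infty\}$. Let $\N$ be given by Proposition \ref{net}. On $\N$, the function $\rho$ is a Borel extended metric with finite balls. By (B1), there is a Borel map sending each element of $\A$ to an element of $\N$ at distance at most $2$. This proves $i)$.

Conditions (a) and (b) are Borel. If $\rho(\Omega,\Omega')\leq r$, then (\ref{transfer}) and (\ref{mono}) give
$$M_{\Omega'}(s)\leq M_\Omega(s+r),\qquad M_{\Omega'}(M_{\Omega'}(s))\leq M_\Omega(M_\Omega(s+2r)).$$
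So both conditions are invariant under conjugacy. Let $\N_a$ and $\N_b$ be the corresponding subsets of $\N$.

\medskip
{\it \underline{Claim 1}:} Conjugacy on $\N_a$ is hyperfinite.

\medskip
{\it Proof of Claim 1:} Let $\Omega\in\N_a$ and $M=M_\Omega$. There is $L$ such that $M(M(R))\leq LR$ for arbitrarily large $R$. For such an $R$, choose $n$ with $90\cdot4^n\leq R<360\cdot4^n$. Then
$$M(M(90\cdot4^n))\leq360L\cdot4^n.$$
Apply Proposition \ref{covering} with radius $3\cdot4^n$ and $\delta=4^n/6$. It shows that $\BB(\Omega,3\cdot4^n)$ is a union of at most $\exp(C(2160L)^{2d+1})$ sets of diameter at most $4^n$. The claim follows from Lemma \ref{cones}.

\medskip
{\it \underline{Claim 2}:} Conjugacy on $\N_b$ is hyperfinite.

\medskip
{\it Proof of Claim 2:} Let $\eta=1/(50d)$. For $\Omega\in\N_b$, let $c(\Omega)$ be the least integer $c$ such that $M_\Omega(R)\leq cR^{1+\eta}$ for all $R\geq1$. Let $\N'$ be the set of elements of $\N_b$ that minimize $c$ in their class in $\N_b$. By (B1), this set is Borel, and conjugacy on $\N_b$ reduces to conjugacy on $\N'$.

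Fix a conjugacy class of $\N'$, on which $c$ is constant. Let $b_n$ be the supremum of $|\N'\cap\BB(\Omega,2^n)|$ over the elements $\Omega$ of this class. We have $b_0=1$, and for each such $\Omega$,
$$M_\Omega(M_\Omega(60\cdot2^n))\leq c^{2+\eta}(60\cdot2^n)^{(1+\eta)^2}.$$
Apply Proposition \ref{covering} with radius $2^{n+1}$ and $\delta=2^n/6$. A set of diameter at most $2^n$ contains at most $b_n$ elements of our class. Therefore
$$\log b_{n+1}\leq\log b_n+C'2^{\kappa n},$$
where $C'$ depends only on $c$ and $d$, and
$$\kappa=(2d+1)(2\eta+\eta^2)\leq\frac{3}{50}\left(2+\frac1{50}\right)<0.13.$$
Hence $\log b_n=O(2^{\kappa n})$, and (B5) shows that conjugacy on $\N'$ is hyperfinite. The claim follows from (B3).

\medskip
The sets $\N_a$ and $\N_b\setminus\N_a$ are Borel and invariant, so conjugacy is hyperfinite on their union. Together with the map of part $i)$ and (B3), this gives the first assertion of $ii)$. Conjugacy of subshifts is a countable Borel equivalence relation, so the second assertion follows from Lemma \ref{suspension} and (B3).

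Finally, linearly repetitive systems form a Borel set and satisfy (a). Thus both relations of $iii)$ reduce to $E_0$. Neither is smooth, by Lemmas \ref{nonsmooth} and \ref{suspension}, and (B4) gives the opposite reductions.
\end{proof}

\subsection*{Remark}
Parts $i)$ and $ii)$ also hold for Delone systems considered up to conjugacy and isometry. It suffices to replace $\rho$ with $\min_{U\in O(d)}\rho(\Omega,U\Omega')$. The compact group $O(d)$ preserves $\rho$, the repetitivity function and each $\SS_{m,j}$. So this is again an extended pseudometric, its sets $\{\rho\leq r\}$ are closed as in Lemma \ref{closed}, and its balls are the $O(d)$-saturations of the former ones. The estimates (\ref{transfer}) and Proposition \ref{covering} are therefore unchanged, and the rest of the proof applies. We do not know the best exponent in condition (b).

\end{document}
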